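\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\Flt}{\operatorname{Flt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Local maximality of the Codenotti--Santos tetrahedron]{A short proof of local maximality for the Codenotti--Santos tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Averkov, Codenotti, Macchia and Santos proved, using computer algebra, that the Codenotti--Santos tetrahedron is a strict local maximizer of lattice width among hollow convex $3$-bodies. We give a proof that can be checked by hand. It consists in adding six width inequalities, with weights given by the inner products of the facet normals, and completing a square.

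The same argument gives, also by hand, an explicit neighborhood for maximality among tetrahedra. Its barycentric radius is $1/35$, more than twice the one previously obtained by computer.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{ACMS}, Averkov, Codenotti, Macchia and Santos show that a certain tetrahedron cannot be perturbed, while staying hollow, without losing lattice width. The purpose of this note is to derive their theorem from one elementary identity.

Let $\Lambda\subset\R^d$ be an affine lattice. A convex body $K$ is \emph{hollow} if it has no point of $\Lambda$ in its interior. A \emph{lattice functional} is a linear functional that is integral on $\Lambda-\Lambda$. We put $\width(K,f):=\max_K f-\min_K f$, and the \emph{lattice width} $\width_\Lambda(K)$ is the least value of $\width(K,f)$ over non-zero lattice functionals $f$. The \emph{flatness constant} $\Flt(d)$ is the supremum of the lattice widths of hollow convex $d$-bodies.

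Hurkens \cite{Hurkens} proved that $\Flt(2)=1+2/\sqrt3$. For the growth of $\Flt(d)$ see \cite{MSW} and the recent preprint \cite{WangXue}. In dimension three, Codenotti and Santos \cite{CodSan} considered the lattice
\[
\Lambda:=\{x\in(1+2\Z)^3 : x_1+x_2+x_3\in 1+4\Z\}
\]
and the tetrahedron $\Delta:=\conv(a_1,a_2,a_3,a_4)$ where, writing $w:=2+\sqrt2$ throughout,
\begin{align*}
a_1&=(w,\sqrt2,w), & a_2&=(-\sqrt2,w,-w),\\
a_3&=(-w,-\sqrt2,w), & a_4&=(\sqrt2,-w,-w).
\end{align*}
They proved that $\Delta$ is hollow and that $\width_\Lambda(\Delta)=w$ \cite[Theorem 1.1 and Section 5]{CodSan}, and they conjectured that $\Flt(3)=w$. The points
\[
p_1=(-1,-1,-1),\quad p_2=(1,-1,1),\quad p_3=(1,1,-1),\quad p_4=(-1,1,1)
\]
are an affine basis of $\Lambda$, and $p_i$ is in the relative interior of the facet of $\Delta$ opposite to $a_i$; see \eqref{eq:bary} below. The lattice functionals are the scalar products with the vectors $\frac14(k_1,k_2,k_3)$, where $k_1,k_2,k_3$ are integers of the same parity.

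The statements we reprove are Theorem 1.2 and Corollary 1.3 of \cite{ACMS}.

\begin{theorem}\label{thm:main}
Let $T\ne\Delta$ be a tetrahedron with vertices sufficiently close to those of $\Delta$. If none of $p_1,\dots,p_4$ is interior to $T$, then $\width_\Lambda(T)<2+\sqrt2$. In particular, among hollow tetrahedra the lattice width has a strict local maximum at $\Delta$.
\end{theorem}

\begin{corollary}\label{cor:main}
There is an open set $U\supset\Delta$ in $\R^3$ such that $\width_\Lambda(K)<2+\sqrt2$ for all hollow convex bodies $K\subset U$ other than $\Delta$.
\end{corollary}

\begin{proof}
We follow the separation argument of \cite{ACMS}. The origin is interior to $\Delta$, so the interior of $(1+\frac1k)\Delta$ contains $\Delta$. Suppose that for each $k\ge1$ it contains a hollow convex body $K_k\neq\Delta$ of lattice width at least $w$.

Since $x_1/2$ is a lattice functional, $K_k$ has two points whose first coordinates differ by at least $2w$. The only such pair in $\Delta$ is $\{a_1,a_3\}$, so by compactness the two points converge to $a_1$ and $a_3$. Likewise, $x_2/2$ gives points of $K_k$ converging to $a_2$ and $a_4$.

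As $K_k$ is hollow, there are unit vectors $u_{ik}$ with $u_{ik}\cdot(x-p_i)\ge0$ on $K_k$. For fixed $i$, any accumulation point $u$ of them satisfies $u\cdot(x-p_i)\ge 0$ at the vertices of $\Delta$, so it is the inner unit normal of the facet containing $p_i$. Hence, for large $k$, these four inequalities define a tetrahedron $T_k\supseteq K_k$ whose vertices tend to those of $\Delta$. Its lattice width is at least $w$ and no $p_i$ is interior to it, so Theorem~\ref{thm:main} gives $T_k=\Delta$ for large $k$. Then the four points of $K_k$ found above lie in $\Delta$, which forces them to be its vertices. Thus $K_k=\Delta$, a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:main} in \cite{ACMS} is a second-order analysis of six cubic polynomials in eight variables. It uses \textit{SageMath} to show that a Hessian is negative definite on the common kernel of the six gradients. Mayrhofer, Schade and Weltge \cite{MSW} apply that method, again by computer, in dimensions four and five. In a recent preprint, Liu \cite{Liu} gives a computer-assisted proof of the full conjecture $\Flt(3)=w$, which implies the non-strict versions of the statements above. Its treatment of tetrahedra combines a deformation argument with a case analysis of the directions of minimum width. We use no result from these three papers.

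In Section~\ref{sec:setting} we reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:explicit}, in which closeness to $\Delta$ is replaced by explicit inequalities. That theorem is proved in Section~\ref{sec:proof}, with no Taylor expansions, determinants or Hessians. This completes the proof of local maximality.

Section~\ref{sec:neighborhood} is a supplement, in which we check those inequalities on a concrete neighborhood. As in \cite{ACMS}, the result is stated for $\Delta$ fixed and a moving lattice.

\begin{theorem}\label{thm:radius}
For $i=1,\dots,4$, let $p_i'$ be a point in the facet of $\Delta$ containing $p_i$. Suppose that each barycentric coordinate of $p'_i$ in $\Delta$ differs by at most $1/35$ from that of $p_i$. Then $p_1',\dots,p_4'$ are an affine basis of a lattice $\Lambda'$, and $\width_{\Lambda'}(\Delta)<2+\sqrt2$ unless $p'_i=p_i$ for all $i$.
\end{theorem}

This is \cite[Theorem 1.4]{ACMS} with $1/35\approx0.02857$ in place of $0.01307$. The earlier constant required about $14$ hours of computation with a polynomial of degree $16$.

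\section{Restating the problem}\label{sec:setting}

We take indices modulo four and identify a vector $u$ with the functional $x\mapsto u\cdot x$. Besides the standard scalar product we use a second one,
\[
\ip{u}{v}:=4\sqrt2\,(u_1v_1+u_2v_2)+8\,u_3v_3,
\qquad \|u\|^2:=\ip uu .
\]
The map $\rho(x):=(-x_2,x_1,-x_3)$ preserves both products and $\Lambda$, and it sends $a_i$ to $a_{i+1}$ and $p_i$ to $p_{i+1}$. Define
\[
m_1:=\frac1{8w}(w,\sqrt2,2),\qquad f_1:=\frac18(2,0,1),\qquad
m_{i+1}:=\rho(m_i),\qquad f_{i+1}:=\rho(f_i).
\]
We need four facts about these vectors. By symmetry it is enough to verify each for the index $1$, which is done by substitution using $w^2+2=4w$.

First, $m_1\cdot a_1=\frac34$ and $m_1\cdot a_k=-\frac14$ for $k\neq1$. So the barycentric coordinates of $\Delta$ are the functions $\beta_i(x):=\frac14+m_i\cdot x$, and
\begin{equation}\label{eq:bary}
\big(\beta_1(p_1),\dots,\beta_1(p_4)\big)=\tfrac14\big(0,\ 3-\sqrt2,\ \sqrt2,\ 1\big).
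\end{equation}

Second, the differences $f_i-f_j$ with $i\ne j$ are non-zero lattice functionals; up to sign, they are the six used in \cite{ACMS}. Their values on the edges at $a_1$ are:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 & a_1-a_2 & a_1-a_3 & a_1-a_4\\ \hline
f_1-f_2=\frac14(1,-1,1) & w & 1 & 1\\
f_1-f_3=\frac12(1,0,0) & w-1 & w & 1\\
f_1-f_4=\frac14(1,1,1) & w-1 & w-1 & w
\end{array}
\]
Thus $\width(\Delta,f_i-f_j)=w$ and
\begin{equation}\label{eq:gap}
(f_i-f_j)\cdot(a_i-a_k)\ge1\qquad\text{for all } j,k\ne i.
\end{equation}

Third,
\begin{equation}\label{eq:gram}
\big(\ip{m_1}{m_1},\dots,\ip{m_1}{m_4}\big)=\frac1{2w^2}\big(w,\,-1,\,-\sqrt2,\,-1\big).
\end{equation}

Fourth, $f_1-wm_1=-\frac18(\sqrt2,\sqrt2,1)$, so that
\begin{equation}\label{eq:key}
\ip{u}{f_i}=w\ip{u}{m_i}+u\cdot p_i\qquad\text{for all } u\in\R^3.
\end{equation}
The product $\ip{\cdot}{\cdot}$ was chosen to make this last equation hold.

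Now let $T=\conv(v_1,\dots,v_4)$ be any tetrahedron. We write its barycentric coordinates as $b_i(x)=b_i(0)+n_i\cdot x$, and we put
\[
\mu_{ij}:=-\ip{n_i}{n_j}\qquad(i\ne j).
\]

\begin{theorem}\label{thm:explicit}
Suppose that, for all $i\neq j$,
\begin{enumerate}
\item[(i)] $\mu_{ij}\ge0$;
\item[(ii)] the maximum of $f_i-f_j$ over $T$ is attained at $v_i$;
\item[(iii)] $b_i(p_i)\le0$.
\end{enumerate}
Then $\width_\Lambda(T)<w$, unless $v_i=a_i$ for all $i$.
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, by \eqref{eq:gram} and \eqref{eq:gap} the inequalities in (i) and (ii) are strict for $\Delta$, so they hold whenever the $v_i$ are close to the $a_i$. For such a $T$, \eqref{eq:bary} gives $b_j(p_i)>0$ for $j\ne i$. Hence, if $p_i$ is not interior to $T$, then $b_i(p_i)\le0$.

\section{A proof by completing the square}\label{sec:proof}

The following lemma holds for any inner product and any vectors $f_i$. It is a form of the cotangent formula for affine functions on a simplex, or of Fiedler's interpretation of the Gram matrix of the facet normals as a graph Laplacian \cite{DVM,Fiedler}.

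\begin{lemma}\label{lem:laplace}
For every tetrahedron $T$,
\[
\sum_{i<j}\mu_{ij}=\frac12\sum_i\|n_i\|^2
\quad\text{and}\quad
\sum_{i<j}\mu_{ij}\,(f_i-f_j)\cdot(v_i-v_j)=\sum_i\ip{n_i}{f_i}.
\]
\end{lemma}

\begin{proof}
Since $\sum_i b_i=1$ we have $\|\sum_i n_i\|^2=0$, which is the first formula. For the second, compare linear parts in $f_i\cdot(x-v_i)=\sum_j \big(f_i\cdot(v_j-v_i)\big)\,b_j(x)$ to get $f_i=\sum_j\big(f_i\cdot(v_j-v_i)\big)\,n_j$. Therefore
\[
\ip{n_i}{f_i}=\sum_{j\ne i}\mu_{ij}\,f_i\cdot(v_i-v_j),
\]
and we sum over $i$.
\end{proof}

\begin{proposition}\label{prop:identity}
For every tetrahedron $T$,
\begin{equation}\label{eq:identity}
\sum_{i<j}\mu_{ij}\Big((f_i-f_j)\cdot(v_i-v_j)-w\Big)
=\sum_i b_i(p_i)-\frac w2\sum_i\|n_i-m_i\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:laplace} and \eqref{eq:key}, the left-hand side equals
\[
\sum_i\Big(n_i\cdot p_i+w\ip{n_i}{m_i}-\frac w2\|n_i\|^2\Big)
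=\sum_i\Big(n_i\cdot p_i+\frac w2\|m_i\|^2-\frac w2\|n_i-m_i\|^2\Big).
\]
By \eqref{eq:gram} we have $\sum_i\frac w2\|m_i\|^2=1=\sum_i b_i(0)$, and $b_i(0)+n_i\cdot p_i=b_i(p_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Suppose that $\width_\Lambda(T)\ge w$. Condition (ii), for the pairs $(i,j)$ and $(j,i)$, gives
\[
(f_i-f_j)\cdot(v_i-v_j)=\width(T,f_i-f_j)\ge w .
\]
So, by (i), the left-hand side of \eqref{eq:identity} is non-negative. By (iii), every term on the right-hand side is non-positive. Hence $n_i=m_i$ and $b_i(p_i)=0=\beta_i(p_i)$ for all $i$. This means that $b_i=\beta_i$ for all $i$, so $v_i=a_i$.
\end{proof}

\begin{remark}
Condition (i) says that $T$ has no obtuse dihedral angle in the Euclidean metric dual to $\ip{\cdot}{\cdot}$. At $T=\Delta$ the six weights $\mu_{ij}$ are proportional to $1,1,1,1,\sqrt2,\sqrt2$, which are the Lagrange multipliers found in \cite{ACMS}. The idea of letting the multipliers vary with the perturbation also appears there, with affine corrections that make a Hessian negative definite. With the weights $\mu_{ij}$, the weighted sum is exactly a concave quadratic function of $b_1,\dots,b_4$, and no higher-order terms remain.
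\end{remark}

\section{A neighborhood of radius $1/35$}\label{sec:neighborhood}

Let $\varepsilon:=1/35$, let $p_1',\dots,p_4'$ be as in Theorem~\ref{thm:radius}, and put $e_{ik}:=\beta_i(p'_k)-\beta_i(p_k)$. Then
\[
|e_{ik}|\le\varepsilon,\qquad e_{kk}=0,\qquad \sum_i e_{ik}=0 .
\]
We first transform the pair $(\Delta,\Lambda')$ into a pair $(T,\Lambda)$, and then check the hypotheses of Theorem~\ref{thm:explicit} for $T$.

\subsection{Moving the lattice back}

\begin{lemma}\label{lem:contract}
If $g$ and $h$ are affine functions with $g(p_k)=h(p_k)-h(p'_k)$ for all $k$, then $\width(\Delta,g)\le\frac15\width(\Delta,h)$.
\end{lemma}

\begin{proof}
We have $g(p_k)=-\sum_{i\ne k}e_{ik}\,h(a_i)$. The three coefficients $e_{ik}$ add up to zero, so at most one is positive or at most one is negative. In either case the positive ones add up to at most $\varepsilon$, and hence $|g(p_k)|\le\varepsilon\width(\Delta,h)$. Since $a_i=p_{i+1}-(w-1)p_i$,
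\[
g(a_i)-g(a_j)=\big(g(p_{i+1})-g(p_{j+1})\big)-(w-1)\big(g(p_i)-g(p_j)\big).
\]
This is at most $2w\varepsilon\width(\Delta,h)$, and $2w\varepsilon<7/35$.
\end{proof}

Taking $g=h$ shows that an affine function vanishing at all the $p'_k$ is constant. So these points are affinely independent, and there is an affine bijection $\phi$ with $\phi(p'_k)=p_k$ for all $k$. Let $v_i:=\phi(a_i)$ and $T:=\phi(\Delta)$. Then
\[
\width_\Lambda(T)=\width_{\Lambda'}(\Delta)
\qquad\text{and}\qquad
b_i(p_k)=\beta_i(p'_k).
\]
In particular $b_i(p_i)=0$, so condition (iii) holds.

\subsection{The extreme vertices (ii)}

Let $f:=f_i-f_j$, $h:=f\circ\phi$ and $g:=h-f$. Lemma~\ref{lem:contract} applies and gives
\[
\width(\Delta,g)\le\tfrac15\width(\Delta,h)\le\tfrac15\big(w+\width(\Delta,g)\big).
\]
Hence $\width(\Delta,g)\le w/4<1$. For $k\ne i$, inequality \eqref{eq:gap} now yields
\[
f(v_i)-f(v_k)=f(a_i)-f(a_k)+g(a_i)-g(a_k)>0 .
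\]

\subsection{The dihedral angles (i)}

The vector $d_i:=n_i-m_i$ is the gradient of the affine function $b_i-\beta_i$, whose value at $p_k$ is $e_{ik}$. Since $\sum_k p_k=0$ and $\sum_k(u\cdot p_k)\,p_k=4u$ for every $u$, we have $d_i=\frac14\sum_{k\ne i}e_{ik}\,p_k$. The products needed to bound these vectors are
\begin{align*}
\big(\ip{p_1}{p_k}\big)_{k=1}^4&=8\,\big(1+\sqrt2,\ -1,\ 1-\sqrt2,\ -1\big),\\
\big(\ip{m_1}{p_k}\big)_{k=1}^4&=\tfrac1w\big(-4-\sqrt2,\ 2+\sqrt2,\ \sqrt2,\ 2-\sqrt2\big),
\end{align*}
and their cyclic shifts. Adding absolute values, we get
\[
\|d_i\|^2\le\frac{\varepsilon^2}{16}\sum_{k,l\ne i}|\ip{p_k}{p_l}|=\frac52(1+\sqrt2)\,\varepsilon^2<0.005,
\]
and we find that $|\ip{m_i}{d_{i+s}}|$, for $s=1,2,3$, is at most $\varepsilon/(4w)$ times $6+\sqrt2$, $8+\sqrt2$ and $6+3\sqrt2$, respectively. Expanding $\mu_{ij}=-\ip{m_i+d_i}{m_j+d_j}$, and using \eqref{eq:gram} and the Cauchy--Schwarz inequality for $\ip{d_i}{d_j}$, we conclude that
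\begin{align*}
\mu_{i,i+1}&>\frac1{2w^2}-\frac{(3+\sqrt2)\,\varepsilon}{w}-0.005>0.0428-0.037-0.005>0,\\
\mu_{i,i+2}&>\frac{\sqrt2}{2w^2}-\frac{(8+\sqrt2)\,\varepsilon}{2w}-0.005>0.06-0.04-0.005>0 .
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
The tetrahedron $T$ satisfies (i)--(iii). By Theorem~\ref{thm:explicit}, either $\width_{\Lambda'}(\Delta)=\width_\Lambda(T)<w$ or $\phi$ fixes the four vertices of $\Delta$. In the latter case $\phi$ is the identity, so $p'_k=p_k$ for all $k$.
\end{proof}

\begin{remark}
Theorem 4.3 of \cite{ACMS} describes a neighborhood in other coordinates. It allows one barycentric coordinate of each $p_i$ in its facet, and the difference of the other two, to change by less than $0.02614$. Then all three coordinates change by less than $0.02614<1/35$, so Theorem~\ref{thm:radius} contains that statement as well.
\end{remark}

\end{document}
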